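# The local structure of Dupin submanifolds: products, null reductions and higher-rank rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dajczer, Florit and Tojeiro described recursively the Dupin submanifolds that have a principal normal with integrable conullity. We remove the integrability hypothesis. Locally on an open dense set, every proper Dupin submanifold with flat normal bundle is obtained by one linear-algebraic operation from a product of spheres, homogeneous isoparametric submanifolds and primitive Dupin hypersurfaces. We also give a closed formula for all holonomic Dupin submanifolds, and show that weak reducibility does not imply $\mathcal L$-reducibility.

## 1. Introduction

An immersion $f:M^n\to\mathbb R^{n+p}$ with flat normal bundle is **$k$-Dupin** if it has exactly $k$ principal normals $\eta_i$ at every point, and each $\eta_i$ is parallel along its eigenbundle $E_i$. The leaves of $E_i$ are then *round*, that is, open parts of spheres or affine subspaces. The immersion is *weakly reducible* if some conullity $E_i^\perp$ is integrable. It is *holonomic* if it has principal coordinates.

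### Known results

The main theorem of Dajczer, Florit and Tojeiro [DFT] says that a weakly reducible $k$-Dupin submanifold is an $\mathcal N$-Ribaucour transform of a $(k-1)$-Dupin submanifold, determined by a Codazzi tensor of Dupin type. Holonomic Dupin submanifolds are then generated recursively, by solving a system of linear PDEs at each step. They leave open whether weak reducibility implies *$\mathcal L$-reducibility*, which for hypersurfaces means Lie equivalence to a generalized cylinder in a space form.

Other local classifications concern hypersurfaces with few principal curvatures:

- $k=2$, and hypersurfaces of $\mathbb R^4$ [P];
- irreducible hypersurfaces with $k=3$ [CJ];
- $k=4$, under conditions on the Lie curvature and the multiplicities [CCJ1].

See [C] for surveys. Dupin submanifolds are also known to be locally algebraic [CCJ2, W].

In higher codimension, the rigidity theorems known to me need a metric hypothesis. The principal normals are assumed parallel [Th, O] or of constant length [DO, CLO].

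### Dupin maps

Let $V$ have an inner product of signature $(n+d,d)$. For a null $d$-plane $\ell\subset V$, the space $\ell^\perp/\ell$ is Euclidean of dimension $n$. A **Dupin map of rank $d$** is a smooth map $\ell$ from $M^n$ to the null $d$-planes of $V$ such that:

1. every section $\sigma$ of $\ell$ has $d\sigma\in\ell^\perp$, and at each point some section induces an isomorphism $d\sigma:TM\to\ell^\perp/\ell$;
2. there are a decomposition $TM=\bigoplus_{i\in I}E_i$ into nonzero subbundles and pointwise distinct hyperplane subbundles $K_i\subset\ell$, with $K_i$ constant along $E_i$.

It is *substantial* if on no open set it contains a nonzero constant vector. We identify maps that differ by a linear isometry and a reparametrization. Rank $2$ is classical Lie sphere geometry.

**Lifts.** Let $f$ be $k$-Dupin, with parallel orthonormal normal frame $\xi_r$. On $\mathbb R^{n+p+1,1}\oplus\mathbb R^{0,p}$ use the quadratic form $(s,v,t;c)\mapsto|v|^2-2st-|c|^2$. The *lift* $\ell_f$ is spanned by
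$$\sigma_0=(1,f,\tfrac12|f|^2;0),\qquad \sigma_r=(0,\xi_r,\langle f,\xi_r\rangle;\epsilon_r),$$
where $\epsilon_r$ is the standard basis of $\mathbb R^{0,p}$. We have $d\sigma_r=-d\sigma_0\circ A_{\xi_r}$. So $\ell_f$ is a Dupin map of rank $p+1$, with $K_i$ spanned by the vectors $\sigma_r+\langle\eta_i,\xi_r\rangle\sigma_0$.

The lift is substantial exactly when no open part of $f$ lies in a hypersphere or hyperplane. We always assume this, as we may after reducing the codimension.

**Models.** A *sphere map* is an open set of null lines in $\mathbb R^{m+1,1}$. A full isoparametric submanifold of $\mathbb R^{n+d}$ contained in a sphere has the *isoparametric map* $\{(\xi_a,a)\}\subset\mathbb R^{n+d}\oplus\mathbb R^{0,d}$. Here $a\mapsto\xi_a$ is an isometry from $\mathbb R^d$ onto the parallel normal fields.

**Operations.** The *product* $\ell_1(x)\oplus\ell_2(y)\subset V_1\oplus V_2$ of Dupin maps is a Dupin map. If $W\subset V$ is a fixed null subspace with $W\cap\ell=0$, the **reduction** $\ell_W$ is the image of $\ell\cap W^\perp$ in $W^\perp/W$. It has dimension $d-\dim W$. A reduction of a reduction is a reduction, and a product of reductions is a reduction of the product.

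Call a Dupin hypersurface **primitive** if every conullity is bracket generating, and its lift is on no open set a reduction of a substantial Dupin map of larger rank with the same $E_i$. Such a hypersurface is not weakly reducible and has at least three principal curvatures.

### New results

**Theorem A.** *Let $f:M^n\to\mathbb R^{n+p}$ be any $k$-Dupin submanifold. Near every point of an open dense subset, $\ell_f$ is a reduction of a product whose factors are of the following types:*

- **(S)** *a sphere map;*
- **(I)** *the isoparametric map of an open part of a principal orbit of the isotropy representation of an irreducible symmetric space of rank at least $3$;*
- **(H)** *the lift of a primitive Dupin hypersurface.*

*Conversely, let $\ell_W$ be a reduction of such a product, and identify $W^\perp/W$ with $\mathbb R^{n+p+1,1}\oplus\mathbb R^{0,p}$. Define $f$ by $\ell_W\cap\mathbb R^{n+p+1,1}=\mathbb R(1,f,\frac12|f|^2)$. Where $f$ is an immersion it has flat normal bundle, and it is Dupin where its number of principal normals is locally constant.*

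Thus the generic local classification in all codimensions reduces to that of primitive hypersurfaces, which we do not classify. Besides the factors, the only datum is a constant subspace $W$.

Under an integrability hypothesis, the decomposition holds at every point.

**Theorem B.** *Let $\ell$ be a substantial Dupin map. Suppose $I=I_1\sqcup I_2$, with $\bigoplus_{I_1}E_i$ and $\bigoplus_{I_2}E_i$ both nonzero and integrable. Near every point, $\ell$ is a reduction of a product of two substantial Dupin maps, whose distributions are the $E_i$ with $i\in I_1$ and $i\in I_2$ respectively.*

The case $|I_2|=1$ is the setting of the main theorem of [DFT]. The second factor is then a sphere map.

Next put $V=\bigoplus_{i=1}^k\mathbb R^{m_i+1,1}$ and $n=\sum m_i$. For $x_i\in\mathbb R^{m_i}$, let $s_i=(1,x_i,\frac12|x_i|^2)$ in the $i$-th summand. Take linearly independent, mutually orthogonal vectors $e_1,\dots,e_{n+p},u_1,\dots,u_k\in V$ with $\langle e_r,e_r\rangle=1$, with $\langle u_j,u_j\rangle=-1$ for $j\le p$, and with $u_j$ null for $p<j\le k$. Here $p<k$. Set
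$$\Delta(u)=\det\big(\langle s_i,u_1\rangle,\dots,\langle s_i,u_{k-1}\rangle,\langle s_i,u\rangle\big)_{i=1,\dots,k}.$$

**Corollary C.** *Near every point, a holonomic $k$-Dupin submanifold with multiplicities $m_i$ is given, for some such constant vectors, by*
$$f=\frac{(\Delta(e_1),\dots,\Delta(e_{n+p}))}{\Delta(u_k)}.$$
*Conversely, this map is a holonomic Dupin submanifold wherever it is an immersion with a locally constant number of principal normals.*

**Corollary D.** *Let $f$ be $k$-Dupin with $p\ge2$. Suppose no open set carries two nontrivial complementary foliations that are orthogonal for both fundamental forms. Then, locally on an open dense set, $\ell_f$ is a reduction of a single map of type (I).*

**Proposition E.** *There is a holonomic $5$-Dupin hypersurface in $\mathbb R^6$ no open part of which is $\mathcal L$-reducible.*

The data $(u,\Omega)$ in §2 are modelled on the vectorial Ribaucour transformation [DFT2]. The use of horizontal transport is inspired by [O, HL], and the reflection argument in §5 by the theory of isoparametric submanifolds [T1].

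Everything below is local. *Shrinking* means passing to a nonempty open ball or product of balls.

## 2. A flat model

Let $M\subset\mathbb R^n$ be open, with its flat metric $g$. A *net* is an orthogonal decomposition $TM=\bigoplus_{i\in I} E_i$, with projections $\pi_i$. A *Dupin tensor* is a Codazzi tensor $\Phi=\sum\phi_i\pi_i$ with $d\phi_i(E_i)=0$. The Codazzi condition says that the $\mathbb R^n$-valued form $\Phi\,dx$ is closed.

A **Dupin system** is a net together with a vector space $D\ni\mathrm{Id}$ of Dupin tensors, such that the functionals $\lambda_i(x):\Phi\mapsto\phi_i(x)$ are distinct at each point $x$.

Give $D\oplus\mathbb R^n\oplus D^*$ the quadratic form $(\Phi,v,\beta)\mapsto|v|^2-2\beta(\Phi)$. Define $u_\Phi$ and $\Omega_\Phi$, vanishing at a base point, by
$$du_\Phi=\Phi\,dx,\qquad d\Omega_\Phi(\Psi)=\langle du_\Phi,u_\Psi\rangle .$$
The second form is closed because $\Phi$ and $\Psi$ commute. The vectors $\sigma_\Phi=(\Phi,u_\Phi,\Omega_\Phi)$ form a null subspace $\ell_D$. We have $d\sigma_\Phi(X)=\tau(\Phi X)$, where $\tau(v)=(0,v,\langle v,u_\bullet\rangle)$ is an isometry into $\ell_D^\perp$. So $\ell_D$ is a Dupin map, with $K_i=\{\sigma_\Phi:\phi_i=0\}$.

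**Lemma 1.**

(a) *Near any point, a substantial Dupin map is of the form $\ell_D$.*

(b) *If $D\subset D'$, where $D'$ is a Dupin system for the same or a finer net, then $\ell_D$ is a reduction of $\ell_{D'}$.*

(c) *If $\ell_D$ is a reduction of a substantial Dupin map of rank $d'$ with the same distributions, then locally the net has $d'$ independent Dupin tensors.*

*Proof.* (a) Choose a null $d$-plane $\Lambda$ with $\Lambda\cap\ell(x_0)=0$. Write $V=A\oplus\mathbb R^n\oplus\Lambda$, with $A=\ell(x_0)$ and $\Lambda\cong A^*$. Near $x_0$, $\ell$ is a graph $\{(a,u_a,\Omega_a):a\in A\}$.

Condition 1 gives $d\Omega_a(b)=\langle du_a,u_b\rangle$, and shows that some $u_{a_0}$ is a chart. In this chart the tensors $\Phi_a=du_a$ are symmetric, since $\langle du_a\wedge du_{a_0}\rangle=0$.

Condition 2 says that $\Phi_a|_{E_i}=\lambda_i(a)\mathrm{Id}$, with $\ker\lambda_i$ constant along $E_i$. As $\lambda_i(a_0)=1$, the functional $\lambda_i$ is itself constant along $E_i$. Substantiality makes $a\mapsto\Phi_a$ injective.

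(b) Take for $W$ the annihilator of $D$ in $D'^*$.

(c) Apply the construction in (a) to the preimage in $W^\perp$ of $\Lambda=D^*$. ∎

For $Y\perp E_i$ and a section $X$ of $E_i$, put $\delta_YX=\pi_i[Y,X]$. This is a partial connection on $E_i$, and it extends to tensors on $E_i$. Call $Y\perp E_i$ *$i$-basic* if $[Y,E_i]\subset E_i$. A *spherical function* is one of the form $a|x|^2+\langle b,x\rangle+c$.

**Lemma 2.** *In a Dupin system, let $\Phi\in D$ have distinct eigenvalues near the point considered.*

(a) *Each $E_j$ is umbilical: $\langle\nabla_YZ,X\rangle=\kappa_j(X)\langle Y,Z\rangle$ for $Y,Z\in E_j$ and $X\perp E_j$. Hence $\delta_Xg=-2\kappa_j(X)g$ on $E_j$. Setting $\kappa_j(E_j)=0$, every Dupin tensor satisfies*
$$X\phi_j=\kappa_j(X)(\phi_j-\phi_i),\qquad X\in E_i. \tag{1}$$

(b) *For distinct $i,j,l$ there is a trilinear form $C=C(X,Y,Z)$ on $E_i\times E_j\times E_l$ with*
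$$\langle[X,Y],Z\rangle=(\phi_i-\phi_j)^2C,\quad \langle[Y,Z],X\rangle=(\phi_j-\phi_l)^2C,\quad \langle[Z,X],Y\rangle=(\phi_l-\phi_i)^2C. \tag{2}$$
*If $C\not\equiv0$ at a point, we call the triple* **linked** *there, and then*
$$(\phi_j-\phi_l)\lambda_i+(\phi_l-\phi_i)\lambda_j+(\phi_i-\phi_j)\lambda_l=0. \tag{3}$$
*A tensor $\sum\psi_i\pi_i$ is Dupin if and only if its eigenvalues satisfy (1) and the linear relations (3) of all linked triples.*

(c) *The leaves of $E_i$ are round. For $i$-basic $Y,Y'$, the function $\langle(\Phi-\phi_i)Y,Y'\rangle$ restricts to a spherical function on each leaf.*

*Proof.* The Codazzi equation says that $c(X,Y,Z)=\langle(\nabla_X\Phi)Y,Z\rangle$ is totally symmetric. For $Y\in E_j$ and $Z\in E_l$, it equals $(X\phi_j)\langle Y,Z\rangle$ if $j=l$, and $(\phi_j-\phi_l)\langle\nabla_XY,Z\rangle$ otherwise.

Two equal indices give (a). Three distinct indices give (2), with $C=-c/\big((\phi_i-\phi_j)(\phi_j-\phi_l)(\phi_l-\phi_i)\big)$. Applied to all elements of $D$, they also give
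$$(\lambda_j-\lambda_l)\langle\nabla_XY,Z\rangle=(\lambda_i-\lambda_l)\langle\nabla_YX,Z\rangle,$$
which is (3). With $d\phi_i(E_i)=0$, these cases exhaust the Codazzi equation. This proves (b).

For (c), write $\Phi=\operatorname{Hess}\chi$. Let
$$\Gamma(x,z)=\tfrac12\phi_i(x)|z|^2+\langle w(x),z\rangle+\psi(x)$$
agree with $\chi(z)$ to first order at $z=x$, so that $w=\nabla\chi-\phi_ix$. Let vector fields act on the first variable. Then $(Y\Gamma)(x,x)=0$ for every $Y$. It follows that $\phi_i,w,\psi$ are constant along $E_i$, and so are their derivatives along $i$-basic fields.

For $i$-basic $Y$, the function $(Y\Gamma)(x,\cdot)$ is therefore a fixed spherical function vanishing on the leaf through $x$. Its gradient at $x$ is $(\Phi-\phi_i)Y$. These gradients span $E_i^\perp$, so the leaf is round. Differentiating once more gives $\langle(\Phi-\phi_i)Y,Y'\rangle=-(Y'Y\Gamma)(x,x)$. ∎

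By (1), a Dupin tensor is determined by its value at one point. Hence $\ell_D$ is substantial, the $\lambda_i$ span $D^*$, and $\dim D\le|I|$.

## 3. Products

**Lemma 3.** *In a Dupin system, let $TM=G\oplus N$ be an orthogonal splitting into integrable subbundles. Suppose $E_i=G_i\oplus N_i$ for all $i$, where $G_i=E_i\cap G$ and $N_i=E_i\cap N$. In the resulting local product $M=M_1\times M_2$, the $G_i$ are pulled back from $M_1$ and the $N_i$ from $M_2$.*

*Proof.* By symmetry, it suffices to show that $\langle[z,X],X'\rangle=0$ for $z\in N_j$, $X\in G_i$, $X'\in G_l$ and $l\ne i$. If $j\ne i,l$, this follows from (2) and $\langle[X,X'],z\rangle=0$. If $j=i$, it follows from the integrability of $E_i$. If $j=l$, umbilicity gives $\langle\nabla_zX,X'\rangle=0$ and
$$\langle\nabla_Xz,X'\rangle=-\langle z,\nabla_XX'\rangle=-\langle z,\nabla_{X'}X\rangle=0.\qquad∎$$

The next proposition does not assume that the net belongs to a Dupin system.

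**Proposition 4.** *Let $M=M_1\times M_2$ carry a net with round leaves, with $E_i$ pulled back from $M_1$ for $i\in I_1$ and from $M_2$ for $i\in I_2$. Let $\hat D$ be the space of all its Dupin tensors.*

(a) *Given $\Phi\in\hat D$ and a point $o$, there is $\Phi'\in\hat D$ which at $o$ equals $\Phi$ on $TM_1$ and $0$ on $TM_2$.*

(b) *On a product neighbourhood where $\hat D$ is a Dupin system, $\ell_{\hat D}$ is a product of substantial Dupin maps on the two factors.*

*Proof.* (a) Since the leaves are umbilical, Dupin tensors satisfy (1). Regard (1) as the equation for parallel sections of a connection on $M\times\mathbb R^I$.

*The mixed curvature vanishes.* Let $X\in E_i$ be pulled back from $M_1$, let $Y\in E_j$ be pulled back from $M_2$, and put $e=Y/|Y|$. By symmetry we need only treat a component $l\in I_1$.

By umbilicity, $g|_{E_l}=\rho_l^2g_l$, where $g_l$ is pulled back from $M_1$ and $\kappa_l(Y)=-Y\log\rho_l$. If $l\neq i$, then $\kappa_l(X)+X\log\rho_l$ is a function on $M_1$, so $Y\kappa_l(X)=X\kappa_l(Y)$. Also $X|Y|=-\kappa_j(X)|Y|$. Computing $(XY-YX)\phi_l$ by means of (1), for $l\ne i$ and for $l=i$ alike, gives
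$$|Y|\,(\phi_i-\phi_j)\Big[X\big(\kappa_l(e)\big)-\kappa_l(X)\big(\kappa_l(e)-\kappa_i(e)\big)\Big].$$

By the Koszul formula, $e$ is a parallel normal field of the slice $M_1\times\{y\}\subset\mathbb R^n$, with shape operator $\sum_{l\in I_1}\kappa_l(e)\pi_l$. For $l\ne i$ the bracket vanishes by the Codazzi equation of the slice. For $l=i$ it equals $X\langle H_i,e\rangle$, where $H_i$ is the mean curvature vector of $E_i$. This vanishes because $\nabla_XH_i$ and $\nabla_Xe$ both lie in $E_i$.

Parallel transport around a rectangle $\gamma_1\times\gamma_2$ is therefore trivial. Consequently, parallel sections on the two slices through $o$ that agree at $o$ extend to a parallel section on $M$.

*Construction of $\Phi'$.* Define $\rho_j$ for $j\in I_2$ in the same way, and normalize all the $\rho$'s to be $1$ at $o$. For $i\in I_1$ and $j\in I_2$, prescribe

- $\phi'_i=\phi_i$ and $\phi'_j=\phi_j-\phi_j(o)/\rho_j$ on the $M_1$-slice;
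- $\phi'_i=\phi_i(o)/\rho_i$ and $\phi'_j=0$ on the $M_2$-slice.

These data are parallel and agree at $o$, so they extend to a solution of (1).

Put $\omega=\Phi'dx$. For $X,Y$ as above we have $\nabla_XY=-\kappa_i(Y)X-\kappa_j(X)Y$, and (1) gives $d\omega(X,Y)=0$. Since $d\omega$ is closed and has no mixed part, it is a sum of forms pulled back from the two factors. It vanishes on both slices, because $\omega$ restricts there to $\Phi\,dx$ and to $0$. Hence $d\omega=0$.

(b) Put $\ell_1=\bigcap_{j\in I_2}K_j$ and $\ell_2=\bigcap_{i\in I_1}K_i$. By (a), $\ell=\ell_1\oplus\ell_2$.

If a Dupin tensor $\Phi$ vanishes on $TM_2$ at $(x,y)$, then by (1) it does so along $\{x\}\times M_2$, and $\sigma_\Phi$ is constant there. So $\ell_1$ depends only on $x$. Likewise $\ell_2$ depends only on $y$. The spans $V_1$ and $V_2$ of their values are therefore orthogonal.

A vector orthogonal to $V_1+V_2$ is orthogonal to $\ell+d\ell=\ell^\perp$. It is thus a constant vector in $\ell$, hence zero. So $V=V_1\oplus V_2$.

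Let $n_s=\dim M_s$ and $d_s=\dim\ell_s$. The nondegenerate space $V_s$ contains $\ell_s$ and a positive definite $n_s$-plane orthogonal to it. Counting dimensions, its signature is $(n_s+d_s,d_s)$. Conditions 1 and 2 and substantiality pass to $\ell_s$, with hyperplanes $K_i\cap V_s$ for $i\in I_s$. ∎

**Proof of Theorem B.** Combine Lemma 1(a),(b), Lemma 2(c), Lemma 3 and Proposition 4. Here $\hat D\supset D$ is a Dupin system at every point. ∎

## 4. A splitting criterion

Take a Dupin system. Shrink so that every subset of the $\lambda_i$ spans a space of constant dimension, and each triple is linked everywhere or nowhere.

A **flat** is a nonempty proper subset $F\subset I$ that contains every $i$ with $\lambda_i\in\operatorname{span}\{\lambda_j:j\in F\}$. By (3), a linked triple with two members in $F$ lies in $F$. This has three consequences.

- $E_F=\bigoplus_{i\in F}E_i$ is integrable.
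- For $i\in F$ and $Y\perp E_F$, the $E_F$-component of $[Y,E_i]$ lies in $E_i$.
- For $l,h\notin F$, the bracket $[E_l,E_h]$ has a nonzero component in at most one $E_i$ with $i\in F$.

Call $Y\perp E_F$ *$F$-basic* if $[Y,E_F]\subset E_F$. Such fields span $E_F^\perp$, and they are $i$-basic for every $i\in F$.

**Lemma 5.** *The flow of an $i$-basic field maps leaves of $E_i$ to leaves of $E_i$ by Möbius maps.*

*Proof.* In the light-cone model, a family of round spheres is a family of Lorentzian subspaces $U(t)$. An orthogonal trajectory is a null section $s(t)\in U(t)$ with $s'\perp(s^\perp\cap U)$. The $U$-component of $s'$ is then a multiple of $s$. So the trajectories are given by parallel transport for the induced metric connection on $U$. ∎

For $i\in F$, let $G_i^0$ be spanned by the vectors $\pi_i[Y,Y']$ with $Y,Y'\perp E_F$. Let $G_i^{r+1}$ be spanned by $G_i^r$ and the $\delta_YG_i^r$ with $Y\perp E_F$. After shrinking, these have constant rank and stabilize at a subbundle $G_i$.

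By the three facts above, $G=E_F^\perp\oplus\bigoplus_{i\in F}G_i$ is the integrable distribution generated by $E_F^\perp$. Call $F$ **generating** if $G=TM$. Let $N_i^r$ and $N_i$ be the orthogonal complements of $G_i^r$ and $G_i$ in $E_i$. Put $N^r=\bigoplus N_i^r$ and $N=\bigoplus N_i$.

**Lemma 6.** *$N$ is integrable, and the leaves of each nonzero $N_i$ are round.*

*Proof.* By (2),
$$N^0=\{z\in E_F:\ [z,E_l]\subset E_l+E_F\ \text{ for all } l\notin F\}.$$
Since $\delta$ is conformal, the sections of $N^{r+1}$ are the sections $z$ of $N^r$ with $[Y,z]\in N^r$ for all $F$-basic $Y$. The Jacobi identity and induction show that every $N^r$ is integrable.

Let $L_0$ be a leaf of $N_i^0$ inside a leaf $L$ of $E_i$, and let $o\in L_0$. Take $i$-basic fields with $Y(o)\in E_l$ and $Y'(o)\in E_h$, where $l\ne h$ lie outside $F$. We have $[N_i^0,E_l+E_i]\subset E_l+E_i$. So $Y$ stays in $E_l$ along $L_0$, and likewise $Y'$ stays in $E_h$.

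The spherical function $b=\langle(\Phi-\phi_i)Y,Y'\rangle$ on $L$ therefore vanishes on $L_0$. For $X\in E_i$,
$$(\Phi-\phi_i)\nabla_XY=(\Phi-\phi_i)\nabla_YX=-(\nabla_Y\Phi)X+(Y\phi_i)X.$$
Hence $Xb=-c(X,Y,Y')$. The differentials of all these functions $b$ thus have common kernel $N_i^0(o)$, and $L_0$ is round.

Finally, $G_i$ is spanned near $o$ by finitely many images of $G_i^0$ under compositions of $F$-basic flows. Indeed, these images lie in $G_i$, and differentiating them in the flow times gives all iterated $\delta$-derivatives. By Lemma 5, $N_i$ is then a finite intersection of distributions with round leaves. So its leaves are round. ∎

**Proposition 7.** *If some flat is not generating, then after shrinking $\ell_D$ is a reduction of a product of two substantial Dupin maps on manifolds of smaller dimension.*

*Proof.* Put $G_i=E_i$ and $N_i=0$ for $i\notin F$. By Lemmas 3 and 6, $M=M_1\times M_2$, with the $G_i$ and $N_i$ pulled back from the factors. All have round leaves, except possibly those $G_i$ for which $G_i$ and $N_i$ are both nonzero. We refine each such $G_i$.

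*Normal form of a leaf.* Let $L=L_1\times L_2$ be a leaf of $E_i$, with $\dim L=m$ and $\dim L_2=s$. View it in the projectivized light cone of $\mathbb R^{m+1,1}$.

The round spheres $\{x\}\times L_2$ form a bundle of Lorentzian subspaces over $L_1$. As in Lemma 5, parallel transport along any path takes the point $(x,y)$ to $(x',y)$. So the bundle is flat, and $L$ is parametrized by $[\xi(x)n(y)]$. Here $n(y)$ is null in $\mathbb R^{s+1,1}$, the maps $\xi(x):\mathbb R^{s+1,1}\to\mathbb R^{m+1,1}$ are linear isometric embeddings, and $d\xi\perp\operatorname{im}\xi$.

Fix $w_0=n(y_0)$. The map $d\xi\,w_0:TL_1\to(\operatorname{im}\xi)^\perp$ is an isomorphism, so we can write $d\xi\,w=(d\xi\,w_0)\circ B_w$. Since $\langle d\xi\,w\wedge d\xi\,w'\rangle=0$, the operators $B_w$ are symmetric for the metric $|d\xi\,w_0|^2$ and commute.

Let $\beta_a(x)$ be their joint eigenvalues. These are linear forms in $w$ with $\beta_a(w_0)=1$. The metric of $L$ is conformal to
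$$\sum_a\beta_a(x)\big(n(y)\big)^2\,g_a(x)+|dn|^2, \tag{4}$$
where $g_a$ is the restriction of $|d\xi\,w_0|^2$ to the eigenspace of $\beta_a$.

*The refinement is pulled back from $M_1$.* By (4), the shape operators of the leaves of $G_i$ inside the leaves of $E_i$ commute. Shrink so that their joint eigenspaces $G_{ia}$ are smooth distributions on $M$.

By (4) again, each $G_{ia}$ is a sum of eigenspaces of the $B_w$, so it does not vary along $L_2$. The remaining directions of $M_2$ are spanned by $i$-basic fields pulled back from $M_2$. Their flows are conformal between leaves of $E_i$ and preserve $G_i$. So they preserve each $G_{ia}$.

*Its leaves are round.* By Chow's theorem, any two points $(x,y_0)$ and $(x',y_0)$ of $L$ are related by a composition of $F$-basic flows. This composition preserves $G_i$, $N_i$ and the coordinate $y$, and is conformal on $L$. It fixes the term $|dn|^2$, so it is an isometry of (4). Hence the set of forms $\beta_a$ does not depend on $x$.

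For $w\perp n(y)$, the curvature spheres of $L_1\times\{y\}\subset L$ in the parallel normal direction $\xi w$ are
$$\xi(x)\Big(w-\frac{\beta_a(w)}{\beta_a(n(y))}\,n(y)\Big).$$
They are constant along the corresponding eigenspaces. So $L_1\times\{y\}$ is a Dupin submanifold of $L$, and the leaves of $G_{ia}$ are round.

*Conclusion.* Proposition 4 now applies to the refined net, and $\hat D\supset D$. Pieces of different $E_i$ are distinguished by $D$. Pieces in different factors are distinguished by Proposition 4(a).

Suppose two pieces $G_{ia},G_{ib}$ had the same functional $\lambda\in\hat D^*$ on an open set. Then (1) would give $(\kappa_{ia}-\kappa_{ib})(z)(\lambda-\lambda_{N_i})=0$ for all $z\in N_i$. This is impossible, because the two pieces are different joint eigenspaces and $\lambda\neq\lambda_{N_i}$.

After shrinking, $\hat D$ is therefore a Dupin system. Apply Proposition 4(b) and Lemma 1(b). ∎

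## 5. Rigidity in rank at least three

We keep the constant-rank assumptions of §4.

**Proposition 8.** *Suppose that $D$ contains all Dupin tensors of its net, that $d=\dim D\ge3$, and that every flat is generating. Then $\ell_D$ is the isoparametric map of a full irreducible isoparametric submanifold of codimension $d$.*

*Proof.* Singletons are flats. For $i\ne j$, the *line* $\{l:\lambda_l\in\operatorname{span}(\lambda_i,\lambda_j)\}$ is also a flat, because $d\geq3$. Since $\{i\}$ is generating, every $i$ belongs to a linked triple, and a function constant along $E_i^\perp$ is constant.

**Step 1. Let $P$ be a line containing $i$, and let $\Theta$ be a tensor on $E_i$. If $\delta_Y\Theta=0$ for all $Y\perp E_P$, then $\delta_Y\Theta=0$ for all $Y\perp E_i$.**

Suppose $\lambda_i,\lambda_l,\lambda_h$ are independent, and take $X\in E_i$, $Y\in E_l$, $Y'\in E_h$. The components of $[Y',X]-\delta_{Y'}X$ lie in bundles $E_{h'}$ with $h'\neq i$ on the line through $i$ and $h$. No such triple $\{i,l,h'\}$ is linked. So $\pi_i[Y,[Y',X]]=\delta_Y\delta_{Y'}X$, and the Jacobi identity gives
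$$[\delta_Y,\delta_{Y'}]=\delta_{[Y,Y']}\quad\text{on }E_i. \tag{5}$$

Fix $j\in P\setminus\{i\}$, and consider the module of sections $Z$ of $E_j$ with $\delta_Z\Theta=0$. By (5), it contains $\pi_j[E_l,E_h]$ for $l,h\notin P$. Indeed, if this component is nonzero, then $\lambda_i,\lambda_l,\lambda_h$ are independent, and the other components of the bracket are orthogonal to $E_P$.

By (5) again, the module is closed under $Z\mapsto\pi_j[Y,Z]$ for $Y\perp E_P$. Since $P$ is generating, it contains all sections of $E_j$.

**Step 2. The relations (3) can be made constant.**

Let $t=\{i,j,l\}$ be linked, and let $P$ be its line. By (2), there is a unique conformal rescaling $g^t$ of the metrics on $E_i,E_j,E_l$ for which the three bracket tensors in (2) coincide and have norm $1$. On $E_i$ it is $(v_i^t)^{-2}g$, where $v_i^t=\mu|\phi_j-\phi_l|$. The other two factors are obtained cyclically, with the same function $\mu$.

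Flows of $P$-basic fields preserve these distributions and their conformal structures, so they preserve $g^t$. By Step 1, $\delta_Yg^t=0$ on $E_i$ for all $Y\perp E_i$. The metrics on $E_i$ coming from two linked triples therefore have a ratio that is constant along $E_i^\perp$, hence constant.

Choose one such metric $v_i^{-2}g$ on each $E_i$, and let $\hat g$ be their orthogonal sum. Then $Y\log v_i=-\kappa_i(Y)$ for $Y\perp E_i$. Each relation (3) becomes a relation among $v_i\lambda_i,v_j\lambda_j,v_l\lambda_l$ with constant nonzero coefficients.

Let $\mathfrak a\subset\mathbb R^I$ be the solution space of these relations. Let $\alpha_i(a)=a_i$ be its coordinate functionals. They are pairwise independent, since the $\lambda_i$ are.

**Step 3. At each point, $\Phi\mapsto(v_j\phi_j)_j$ is an isomorphism $D\to\mathfrak a$.**

In the variables $a_j=v_j\phi_j$, equation (1) reads
$$Xa=a_i\,b(X),\qquad X\in E_i, \tag{6}$$
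for an $\mathbb R^I$-valued one-form $b$. The solution coming from $\mathrm{Id}$ shows that $b$ takes values in $\mathfrak a$. So (6) defines a connection on $M\times\mathfrak a$.

For $X\in E_i$ and $Y\in E_j$, its curvature $R(X,Y)a$ depends only on $a_i$, $a_j$ and the $a_l$ with $\{i,j,l\}$ linked. It therefore depends only on $a_i$ and $a_j$. It vanishes on the image of $D$, where these coordinates take all possible values. So the connection is flat. By Lemma 2(b), all its parallel sections are Dupin tensors. This proves the claim.

For constant $a\in\mathfrak a$, let $s_a(x)=\sigma_\Phi(x)$, where $\Phi$ corresponds to $a$ at $x$. If $a_i=0$, then (6) shows that the same $\Phi$ serves along a whole leaf of $E_i$, and $s_a$ is constant there. Hence
$$ds_a(X)=a_i\,\theta X,\qquad X\in E_i,$$
where $\theta$ is an isometry from $(TM,\hat g)$ onto a subbundle $T\subset\ell^\perp$.

Write $X(\theta Y)=\theta(\hat\nabla_XY)+h(X,Y)$, with $h\in T^\perp$. The connection $\hat\nabla$ is metric. For $X\in E_i$ and $Y\in E_j$, the equation $d^2s_a=0$ gives
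$$a_j\hat\nabla_XY-a_i\hat\nabla_YX=\sum_l a_l\pi_l[X,Y],\qquad a_jh(X,Y)=a_ih(Y,X). \tag{7}$$
For $i\ne j$, it follows that $h(X,Y)=0$ and $\pi_i\hat\nabla_XY=0$.

**Step 4. We have $h|_{E_i\times E_i}=-\hat g\,\zeta_i$, where $\zeta_i$ maps each leaf of $E_i$ onto an open part of a round sphere centred at $0$ in a Euclidean subspace.**

Fix a leaf $L$ of $E_i$, and write $m_j=\dim E_j$. Choose $a\in\mathfrak a$ with $a_i=0$ and all other $a_j\neq0$. Then $s_a$ descends to a spacelike immersion of the local leaf space. Its tangent space $T'=\theta(E_i^\perp)$ is constant on $L$.

For $\xi\perp T'$, let $A_\xi$ be the shape operator of this immersion at the point $L$. Put $q(\xi,\xi')=\operatorname{tr}A_\xi A_{\xi'}$, a positive semidefinite form. For $b\in\mathfrak a$, the operator $A_{s_b}$ equals $-b_j/a_j$ on $\theta E_j$. Thus
$$q(s_b,s_{b'})=\sum_{j\ne i}m_j\,b_jb'_j/a_j^2$$
is constant on $L$. It is positive definite on $\mathfrak a$, because $i$ lies in a linked triple.

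Choose $b$ with $b_i=1$ that is $q$-orthogonal to $\ker\alpha_i$. Then $\nu=s_b$ maps $L$ into the null cone of the fixed space
$$Q=\{\xi\perp T'+K_i:\ q(\xi,K_i)=0\}.$$
This space is a complement of $K_i$ in $(T'+K_i)^\perp$, so it is Lorentzian of dimension $m_i+2$. Write $q=\langle S\cdot,\cdot\rangle$ on $Q$. We have $d\nu=\theta$ on $E_i$, and $q(\nu,\nu)$ is a constant $c>0$. So $\theta E_i$ is the orthogonal complement in $Q$ of the Lorentzian plane $\Pi=\operatorname{span}(\nu,S\nu)$.

*Claim: $q$ is positive definite on $\theta E_i$, with constant trace.*

Take $X\in E_i$, $Y\in E_j$, $Z\in E_l$, with $j,l\neq i$. Differentiating $A_\nu$ along $X$ gives
$$\langle A_{\theta X}\theta Y,\theta Z\rangle=(b_l/a_l-b_j/a_j)\,\hat g(\hat\nabla_XY,Z).$$
By (7), this vanishes unless $\{i,j,l\}$ is a linked triple. In that case $\alpha_l=r\alpha_i+r'\alpha_j$ with $r,r'\ne0$, and the expression equals $(rr'/a_l)\,\hat g([X,Y],Z)$.

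Thus $q(\theta X,\theta X)$ is a combination, with constant positive coefficients, of the quadratic forms $\|\hat g([X,\cdot],\cdot)\|^2_{E_j\times E_l}$. Each of these has constant trace, by the normalization in Step 2. Each is preserved by the basic flows of its line, so it is $\delta$-parallel by Step 1.

Their common kernel is therefore $\delta$-invariant. By (2), this kernel is $N_i^0$ for the flat $\{i\}$. Hence $N_i^0=N_i=0$, which proves the claim.

The trace of $q$ on $\Pi$ is $\langle S\nu,S\nu\rangle/c$. By the claim it is a constant $c'$. So the quadratic form $\langle(S^2-c'S)\xi,\xi\rangle$ vanishes on $\mathbb R_+\nu(L)$, which is open in the null cone. It must be a multiple of the Lorentz form. Hence
$$S^2=c'S+c''.$$

It follows that $\Pi$ and $\theta E_i$ are $S$-invariant, and that $t^2-c't-c''$ is the characteristic polynomial of $S|_\Pi$. We have $\det S|_\Pi\le0$, because $q\ge0$ and $\Pi$ is Lorentzian. The eigenvalues of $S$ on $\theta E_i$ are positive roots of the same polynomial. So the roots satisfy $r_+>0\ge r_-$, and $S=r_+$ on $\theta E_i$.

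Thus $Q$ is the orthogonal sum of two eigenspaces, a Euclidean space $Q_+$ and a timelike line $Q_-$. Writing $\nu=\nu_++\nu_-$, we get
$$\langle\nu_+,\nu_+\rangle=-\langle\nu_-,\nu_-\rangle=c/(r_+-r_-).$$
So $\nu_-$ is constant, and $\nu_+$ describes an open part of a round sphere in $Q_+$. Step 4 follows, with $\zeta_i=\nu_+/|\nu_+|^2$.

**Step 5. The $\zeta_i$ are parallel and satisfy the same relations as the $\alpha_i$.**

Differentiating $\langle\theta X,s_a\rangle=0$ gives $\langle\zeta_i,s_a\rangle=a_i$. By Step 4, $\nabla^\perp_X\zeta_i=0$ for $X\in E_i$. Flatness of $V$ gives the Codazzi equation
$$\nabla_X^\perp h(Y,Z)-\nabla_Y^\perp h(X,Z)+h(X,\hat\nabla_YZ)-h(Y,\hat\nabla_XZ)=h([X,Y],Z).$$

Take $Z=X$ a unit section of $E_i$, and $Y\in E_j$ with $j\ne i$. By (7) and $\delta_Y\hat g=0$, every term vanishes except $\nabla_Y^\perp\zeta_i$. So $\zeta_i$ is parallel.

For a linked triple, the same equation expresses $\zeta_l$ as a combination of $\zeta_i$ and $\zeta_j$. Pairing with $s_a$ shows that this is the relation satisfied by $\alpha_i,\alpha_j,\alpha_l$. These relations define $\mathfrak a$. So $\alpha_i\mapsto\zeta_i$ extends to a parallel linear map $\zeta:\mathfrak a^*\to T^\perp$.

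Consequently $(\alpha,\beta)=\langle\zeta\alpha,\zeta\beta\rangle$ is a constant form on $\mathfrak a^*$, with $(\alpha_i,\alpha_i)>0$. Also $U=T\oplus\zeta(\mathfrak a^*)$ is a constant subspace of $V$.

**Step 6. The form $(\cdot,\cdot)$ is positive definite.**

For $Y\in E_j$ we have $d\zeta_i(Y)=(\alpha_i,\alpha_j)\theta Y$. For any $a$ as in Step 4, the eigenvalues of $A_{\zeta_i}$ are therefore the constants $-(\alpha_i,\alpha_j)/a_j$ with $j\neq i$. By analyticity, the characteristic polynomial of $A_\xi$ is constant on the whole sphere of Step 4. That sphere contains $-\zeta_i$, so the spectrum is symmetric about $0$.

Suppose $j\neq i$ and $(\alpha_i,\alpha_j)\ne0$. For each such $a$, some $l\ne i$ satisfies $a_j/(\alpha_i,\alpha_j)=-a_l/(\alpha_i,\alpha_l)$. There are finitely many $l$, so one of them works on all of $\ker\alpha_i$. Hence
$$\frac{\alpha_j}{(\alpha_i,\alpha_j)}+\frac{\alpha_l}{(\alpha_i,\alpha_l)}=\frac{2\alpha_i}{(\alpha_i,\alpha_i)},$$
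where the coefficient on the right is found by pairing with $\alpha_i$.

So the reflection in $\alpha_i$ permutes the lines $\mathbb R\alpha_j$. The $\alpha_j$ span $\mathfrak a^*$ and have nonzero norm, so these reflections generate a finite group.

Let $(\cdot,\cdot)_0$ be a positive definite form invariant under this group. The functionals $(\alpha_i,\cdot)$ and $(\alpha_i,\cdot)_0$ vanish on the same mirror, so $(\alpha_i,\cdot)=c_i(\alpha_i,\cdot)_0$ with $c_i>0$. The symmetric operator comparing the two forms thus has a spanning set of eigenvectors with positive eigenvalues. This proves Step 6.

**Conclusion.** The space $U$ is Euclidean of dimension $n+d$, and $U^\perp$ is negative definite. Since $ds_a\in U$, we have $s_a=\xi_a+\text{const}$, with $\xi_a\in\zeta(\mathfrak a^*)$ and the constant in $U^\perp$.

Choose $a^0\in\mathfrak a$ with all $a^0_i\ne0$. Then $\xi_{a^0}$ immerses $M$ in a sphere of $U$. Its parallel normal fields are the $\xi_a$, and their principal curvatures are the constants $-a_i/a_i^0$. So it is a full isoparametric submanifold, and $\ell_D$ is its isoparametric map.

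A product decomposition would split its nonzero principal normals into two orthogonal families. Either family would be a flat that is not generating. So the submanifold is irreducible. ∎

## 6. Proofs of the remaining results

**Theorem A.** We prove by induction on $n$ that every substantial Dupin map has the stated form after shrinking. Applied to every open subset of $M$, this gives the first assertion.

By Lemma 1(a) we may take $\ell=\ell_D$. Shrink to a ball on which the dimension of the space of all Dupin tensors is maximal. Further shrinking then creates no new Dupin tensors. By Lemma 1(b) we may replace $D$ by this space. Shrink again as in §4.

If some flat is not generating, apply Proposition 7 and the induction hypothesis. Otherwise there are three cases.

- If $d=1$, then $\ell$ is a sphere map.
- If $d=2$, choose a section $\sigma$ as in condition 1 at a point, and a timelike vector orthogonal to $\sigma$ at that point. Using this vector to span $\mathbb R^{0,1}$ exhibits $\ell$ locally as the lift of a hypersurface. It is primitive, by Lemma 1(c) and because the singletons are generating.
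- If $d\ge3$, apply Proposition 8. A local isoparametric submanifold is an open part of a complete one [T2]. A complete, full, irreducible isoparametric submanifold of Euclidean space of codimension at least $3$ is a principal orbit of the isotropy representation of a symmetric space [Th, O]. So $\ell$ is of type (I).

For the converse, a null subspace of $\mathbb R^{n+p+1,1}$ has dimension at most one. So $\ell_W$ meets this space in a line and projects onto $\mathbb R^{0,p}$. It therefore has a basis $\sigma_0,\sigma_r$ of the form given in §1.

Nullity and the equations $\langle d\sigma,\sigma'\rangle=0$ say that the $\xi_r$ are a parallel orthonormal normal frame of $f$. Where $f$ is an immersion, the images of the $K_i\cap W^\perp$ are hyperplanes of $\ell_W$ that do not contain $\sigma_0$. They are constant along $E_i$. Hence each $E_i$ lies in the eigenbundle of a principal normal that is parallel along $E_i$. Each eigenbundle is a sum of such $E_i$, so the Dupin condition follows. ∎

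**Corollary C.** In the holonomic case every sum of the $E_i$ is integrable. Iterating Theorem B, $\ell_f$ is a reduction of the product $\operatorname{span}(s_1,\dots,s_k)$ of $k$ sphere maps.

Let $u_{p+1},\dots,u_{k-1}$ be a basis of $W$. In $W^\perp$, let the $e_r$ represent the standard basis of $\mathbb R^{n+p}$, let $u_1,\dots,u_p$ represent that of $\mathbb R^{0,p}$, and let $u_k$ represent $(0,0,-1;0)$. Then $\sigma_0$ is represented by the unique vector $\sum t_is_i$ with $\sum_i t_i\langle s_i,u_j\rangle=\delta_{jk}$. Moreover $f_r=\sum_i t_i\langle s_i,e_r\rangle$. Cramer's rule gives the formula.

Conversely, any such vectors define $W$ and an identification of $W^\perp/W$ with the standard space. The condition $\Delta(u_k)\ne0$ implies $W\cap\ell=0$. Apply the converse in Theorem A. The components of the $x_i$ are principal coordinates. ∎

**Corollary D.** Consider a reduction of a product with at least two factors. For $X,Y$ tangent to different factors and any sections $\sigma,\sigma'$, we have $\langle d\sigma(X),d\sigma'(Y)\rangle=0$. So the factors are orthogonal for both fundamental forms. By hypothesis there is therefore only one factor. Its rank is at least $p+1\ge3$, so it is of type (I). ∎

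**Proposition E.** On $\mathbb R^3$ take the Lorentzian forms
$$q_1=q_2=q_3=\tfrac13\operatorname{diag}(-2,1,1),\qquad q_4=\operatorname{diag}(1,-2,1),\qquad q_5=\operatorname{diag}(1,1,-2).$$
Let $V_i=(\mathbb R^3,q_i)$. Since $\sum q_i=0$, the diagonal $W\subset\bigoplus V_i$ is null.

Let $s_i$ run over the null directions of $V_i$, and put $\hat s_i=q_i(s_i,\cdot)$. Restrict to the nonempty open set where any three of the covectors $\hat s_i$ are independent. The reduction of the product of the five sphere maps is
$$\ell_W\cong\{t\in\mathbb R^5:\textstyle\sum t_i\hat s_i=0\}.$$
It contains five distinct lines $K_i=\{t_i=0\}$. So it is locally the lift of a holonomic $5$-Dupin hypersurface in $\mathbb R^6$.

A generalized cylinder in a space form has a vanishing principal curvature. The corresponding curvature spheres are totally geodesic, so they are orthogonal to a fixed nonzero vector. This property is Lie invariant. It suffices to show that no $K_i$ has it on any open set. The argument is the same for each $i$, so take $i=5$.

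Suppose $u=(u_1,\dots,u_5)\in W^\perp$ is orthogonal to $K_5$ on an open set. Then the $4\times4$ determinant with rows $(\hat s_j,\hat s_j(u_j))$, $j\le4$, vanishes there. It is multilinear in the $\hat s_j$, and an arc of a nondegenerate conic spans $\mathbb R^{3*}$. So it vanishes for arbitrary covectors.

Setting two of the covectors equal, in all possible ways, gives $u_1=u_2=u_3=u_4$. Thus $u\in W+V_5$. Since $V_5\cap W^\perp=0$, we get $u\in W$. So $u$ is zero in $W^\perp/W$. ∎
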